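\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf Variable degeneracy and linear recoloring of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $f$-partition of a digraph $D$, where $f=(f_1,\ldots,f_p):V(D)\to\mathbb N_0^p$, is a partition into $p$ induced subdigraphs of which the $i$-th is weakly $f_i$-degenerate. We ask how many moves of single vertices are needed to turn one $f$-partition into another. Suppose that $D$ is weakly $h$-degenerate and that the coordinates of $f(v)$, without the two largest, sum to at least $h(v)$ for every vertex $v$. We prove that $8p(8p^3\lambda)^{p-2}$ moves per vertex suffice, where $\lambda$ is the span of a layering that witnesses the degeneracy. Apart from $\lambda$, no parameter of $D$ enters this bound. As a consequence, the conjecture that the $k$-recoloring graph of a $d$-degenerate graph has linear diameter for $k\geq d+3$ holds whenever the span is bounded, and so do its versions for digraphs and for lists from a fixed palette. With $d+2$ colors the conclusion can fail even for span one. The case of unbounded span is not settled here.
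\end{abstract}

\noindent For digraph notation we refer to \cite{BSS} and to Section~\ref{sec:term}. We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$.

\section{Introduction}

Given $h:V(D)\to\mathbb N_0$, a digraph $D$ is \textbf{weakly $h$-degenerate} if each non-empty subdigraph $D'$ has a vertex $v$ whose in-degree or out-degree in $D'$ is less than $h(v)$. Given $f=(f_1,\ldots,f_p):V(D)\to\mathbb N_0^p$, an \textbf{$f$-partition} is a map $\varphi:V(D)\to[1,p]$ such that $D[\varphi^{-1}(i)]$ is weakly $f_i$-degenerate for all $i$. If $f_i(v)\in\{0,1\}$ for all $i$ and $v$, this is a list-coloring with acyclic color classes. For bidirected graphs it is then a proper list-coloring. Extending work of Borodin, Kostochka, and Toft \cite{BKT}, Bang-Jensen, Schweser, and Stiebitz \cite{BSS} characterized the pairs $(D,f)$ that have no $f$-partition although $\sum_i f_i(v)\ge\max\{d^+_D(v),d^-_D(v)\}$ for all $v$.

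Their proof and their algorithm pass from one partition to another by local changes. This leads to the question of how far apart two $f$-partitions can be. Let $\mathcal R_f(D)$ be the graph on the set of $f$-partitions in which two are adjacent if they differ at exactly one vertex. We say that this vertex \textbf{moves}. For the proper $k$-colorings of an undirected graph $G$ we write $\mathcal R_k(G)$. If $G$ is $d$-degenerate and $k\ge d+2$, then $\mathcal R_k(G)$ is connected. There are two central conjectures on its diameter.

\begin{conjecture}[Cereceda \cite{Cer}]\label{conj:cer}
For fixed $k\ge d+2$, if $G$ is a $d$-degenerate graph of order $n$, then $\mathcal R_k(G)$ has diameter $O(n^2)$.
\end{conjecture}

\begin{conjecture}[Bartier et al.\ \cite{Bar}]\label{conj:lin}
For fixed $k\ge d+3$, if $G$ is a $d$-degenerate graph of order $n$, then $\mathcal R_k(G)$ has diameter $O(n)$.
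\end{conjecture}

Bousquet and Heinrich \cite{BH} obtained the bound $O(n^{d+1})$ for $k\ge d+2$ and a quadratic bound for $k\ge\frac32(d+1)$. Bousquet and Perarnau \cite{BP} obtained a linear bound for $k\ge2d+2$. Conjecture~\ref{conj:lin} holds for graphs of treewidth two \cite{BBH}, and $d+4$ colors give a linear bound for chordal graphs of bounded degree \cite{BB}. For bounds in terms of the maximum average degree, which may be close to $2d$, see \cite{Feg,ZL}. Recoloring of digraphs was studied in \cite{Dig,NPS}.

Our result is stated in terms of a witness for the degeneracy. An \textbf{$h$-layering} of a digraph $D$ assigns to each vertex $v$ a positive integer $\rho(v)$, its \textbf{level}, and a set $P(v)$, its \textbf{parents}, such that the following hold.
\begin{itemize}
\item[(L1)] Adjacent vertices have different levels.
\item[(L2)] $P(v)$ is either the set of all in-neighbors of $v$ of lower level or the set of all out-neighbors of $v$ of lower level.
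\item[(L3)] $|P(v)|<h(v)$.
\end{itemize}
The \textbf{span} of the layering is the least integer $\lambda\ge1$ with $\rho(v)-\rho(u)\le\lambda$ whenever $u\in P(v)$. Deleting vertices one at a time shows that $D$ is weakly $h$-degenerate if and only if it has an $h$-layering with levels in $[1,|D|]$. Let $f^{(m)}(v)$ be the sum of the coordinates of $f(v)$ that remain when $m$ largest ones are deleted. We prove the following.

\begin{theorem}\label{thm:main}
Let $D$ be a digraph with an $h$-layering of span $\lambda$, and let $f:V(D)\to\mathbb N_0^p$ satisfy $f^{(2)}(v)\ge h(v)$ for all $v\in V(D)$. Then any two $f$-partitions of $D$ are joined in $\mathcal R_f(D)$ by a walk along which every vertex moves at most $8p(8p^3\lambda)^{p-2}$ times.
\end{theorem}

For proper $k$-colorings of a $d$-degenerate graph, the hypothesis on $f$ says precisely that $k\ge d+3$. So Conjecture~\ref{conj:lin} holds for bounded span, with the conjectured number of colors. Bounded span places no bound on the maximum degree, the treewidth, or the number of levels, and it allows average degree arbitrarily close to $2d$. It is nevertheless a real restriction, and we prove neither conjecture in full.

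The proof has two parts. The first is Lemma~\ref{lem:sweep}, a bound that is polynomial in the number of levels. It adapts the induction of Bousquet and Heinrich \cite{BH}, in which one color class is held fixed while the others are rearranged. Recoloring level by level also appears in \cite{Feg}. The second part removes the dependence on the number of levels. We show that, at the price of one available part per vertex, the greedy partition can be shielded from all moves made more than $2p\lambda$ levels lower. All moves can therefore be confined to a window that slides through the digraph.

\section{Basic Terminology}\label{sec:term}

Digraphs are finite and have no loops or parallel arcs, but opposite arcs are allowed. An undirected graph is identified with the digraph obtained by replacing each edge with two opposite arcs.

A \textbf{system} $S$ with $q$ parts consists of a finite set $W$ and, for each $v\in W$, a level $\rho(v)$, a set $P(v)\subseteq W$ of parents of lower level, and integer \textbf{capacities} $g_1(v),\ldots,g_q(v)$. An \textbf{assignment} is any map $\varphi:W\to[1,q]$. Part $i$ is \textbf{open} at $v$ under $\varphi$ if
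\[
|P(v)\cap\varphi^{-1}(i)|<g_i(v),
\]
and \textbf{closed} otherwise. This depends only on the values of $\varphi$ below the level of $v$.

We call $\varphi$ \textbf{ordered at $v$} if $\varphi(v)$ is open at $v$, and \textbf{greedy at $v$} if $\varphi(v)$ is the least open part at $v$. An assignment is ordered, or greedy, if it is so at every vertex. The system is \textbf{loose} if under every assignment at least two parts are open at every vertex. A loose system has exactly one greedy assignment, which is found level by level.

Let $W'\subseteq W$ and let $\psi$ be an assignment. The \textbf{restriction} $S[W',\psi]$ is the system on $W'$ with parent sets $P(v)\cap W'$ and capacities
\[
g_i(v)-|(P(v)\setminus W')\cap\psi^{-1}(i)|.
\]
At each vertex of $W'$, an assignment of the restriction has the same open parts as its extension by $\psi$ has in $S$.

Finally, $\psi$ is a \textbf{sweep state} of $\varphi$ if there is a level $j$ of the system such that
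\begin{itemize}
\item $\psi(v)=\varphi(v)$ whenever $\rho(v)<j$,
\item $\psi$ is ordered at $v$ whenever $\rho(v)>j$, and
\item every vertex of level $j$ has at least one of these two properties.
\end{itemize}
Every ordered assignment is a sweep state of every $\varphi$: take $j$ to be the lowest level. If $\varphi$ is ordered, then all its sweep states are ordered.

An $h$-layering of $D$ together with the capacities $g=f$ forms a system, which we denote by $S(D,f)$.

\section{Proof of the main result}

We first relate $S(D,f)$ to $f$-partitions.

\begin{proposition}\label{prop:basic}
Let $D$ be a digraph with an $h$-layering, and let $f:V(D)\to\mathbb N_0^p$.
\begin{itemize}
\item[\upshape(a)] If $f^{(m)}(v)\ge h(v)$, then under every assignment at least $m+1$ parts are open at $v$.
\item[\upshape(b)] Every sweep state of an $f$-partition is an $f$-partition.
\end{itemize}
\end{proposition}

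\begin{proof}
(a) The sum of $f_i(v)$ over the closed parts is at most $|P(v)|<h(v)$. If at most $m$ parts were open, this sum would be at least $f^{(m)}(v)$.

(b) Let $\psi$ be a sweep state of the $f$-partition $\varphi$, and let $D'$ be a non-empty subdigraph of $D[\psi^{-1}(i)]$. If $\psi=\varphi$ on $V(D')$, then $D'$ has a vertex as required because $\varphi$ is an $f$-partition. Otherwise, choose a vertex $v$ of highest level in $D'$, with $\psi(v)\ne\varphi(v)$ if possible. By the definition of a sweep state, $\psi$ is ordered at $v$. By (L1) and (L2), all in-neighbors or all out-neighbors of $v$ in $D'$ lie in $P(v)\cap\psi^{-1}(i)$. This set has fewer than $f_i(v)$ elements.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $S$ be a loose system with $q\ge2$ parts and at most $\ell$ levels, and put $M_q=(4q^2\ell)^{q-2}$.
\begin{itemize}
\item[\upshape(a)] Every assignment $\varphi$ can be transformed into the greedy assignment through sweep states of $\varphi$, with at most $M_q$ moves per vertex.
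\item[\upshape(b)] Any two ordered assignments can be transformed into each other through ordered assignments, with at most $2M_q$ moves per vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (b) follows by applying (a) to both assignments. We prove (a) by induction on $q$. If $q=2$, all assignments are ordered, and one move per vertex suffices. So let $q\ge3$. Fix a level $j$, and let $U$ be the set of vertices of level greater than $j$.

\begin{claim}\label{cl:park}
Let $\psi$ be greedy on $U$ and let $K=U\cap\psi^{-1}(1)$. Suppose that $\delta$ is ordered on $U$, agrees with $\psi$ outside $U$, and satisfies $U\cap\delta^{-1}(1)\subseteq K$. Then $\psi$ can be transformed into $\delta$ through assignments that are ordered on $U$, by moving only vertices of $U$, each at most $2M_{q-1}$ times.
\end{claim}

\begin{proof}
As $\psi$ is greedy on $U$, part $1$ is closed under $\psi$ at every vertex of $U\setminus K$. All parents in part $1$ lie outside $U\setminus K$. Hence the capacity of part $1$ in $S[U\setminus K,\psi]$ is nowhere positive, and discarding this part leaves a loose system with $q-1$ parts.

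Clearly $\psi$ induces an ordered assignment of this system. So does $\delta$, because returning the vertices of $K$ to part $1$ only shrinks the other parts of $\delta$. By (b) for $q-1$, we can give all vertices of $U\setminus K$ their $\delta$-values with at most $2M_{q-1}$ moves each. Part $1$ does not change meanwhile, so the assignments stay ordered on $K$ too.

Now give the vertices of $K$ their $\delta$-values, one at a time. Throughout, part $1$ is contained in $\psi^{-1}(1)$ and every part $i\ge2$ is contained in $\delta^{-1}(i)$. So the assignments stay ordered on $U$.
\end{proof}

\begin{claim}\label{cl:class}
Let $a\ne c$ be parts and let $X$ be a set of vertices of level $j$. Let $\psi$ and $\psi'$ be greedy on $U$ and agree outside $U\cup X$, with $\psi\equiv a$ and $\psi'\equiv c$ on $X$. Then $\psi$ can be transformed into $\psi'$ through assignments that are ordered on $U$. Each vertex of $X$ moves once, each vertex of $U$ moves at most $4M_{q-1}$ times, and no other vertex moves.
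\end{claim}

\begin{proof}
We construct assignments $\delta$ and $\delta'$ that coincide on $U$ and that agree outside $U$ with $\psi$ and $\psi'$, respectively. Their common values on $U$ are chosen level by level, using that $S$ is loose.
\begin{itemize}
\item If $a=1$, give each vertex a part other than $1$ that is open under $\delta'$.
\item If $c=1$, give each vertex a part other than $1$ that is open under $\delta$.
\item If $1\notin\{a,c\}$, then induction on the level gives $\psi^{-1}(1)=(\psi')^{-1}(1)$. Keep these vertices in part $1$. Give each other vertex of $U$ a part other than $c$ that is open under $\delta$. This is not part $1$, which is closed at that vertex.
\end{itemize}
Moving the vertices of $X$ from $a$ to $c$ leads from $\delta$ to $\delta'$. During these moves, every part that is used on $U$ is contained in the corresponding part of $\delta'$ in the first case, and of $\delta$ in the other two cases. So all these assignments are ordered on $U$. Claim~\ref{cl:park} joins $\psi$ to $\delta$ and $\psi'$ to $\delta'$, which completes the transformation.
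\end{proof}

To prove (a), treat the levels $j$ from the highest to the lowest. When level $j$ is reached, the current assignment equals $\varphi$ up to level $j$ and is greedy above it. The \emph{target} of a vertex of level $j$ is its least open part. For each pair $(a,c)$ of distinct parts, apply Claim~\ref{cl:class} to the set of vertices of level $j$ with $\varphi$-value $a$ and target $c$. Afterwards the assignment is greedy from level $j$ upwards. All assignments met are sweep states of $\varphi$. In total, a vertex moves at most
\[
1+(\ell-1)\,q(q-1)\cdot4M_{q-1}\le4q^2\ell M_{q-1}\le M_q
\]
times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:basic}(a), at least three parts are open at every vertex of $S=S(D,f)$ under every assignment. Let $\gamma$ be the greedy assignment of $S$, and put $M=(8p^3\lambda)^{p-2}$. It suffices to join an arbitrary $f$-partition $\alpha$ to $\gamma$ with at most $4pM$ moves per vertex.

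For $m\in\mathbb Z$, let $t_m(v)=\lceil\rho(v)/\lambda\rceil-m$. By the definition of the span,
\begin{equation}\label{eq:lip}
t_m(u)\ge t_m(v)-1\qquad\text{for all }u\in P(v).
\end{equation}
Call $v$ \textbf{$m$-fixed} if $t_m(v)\ge2\gamma(v)$. Define the set of \textbf{$m$-allowed} parts at $v$ by
\[
A_m(v)=\begin{cases}
\{\gamma(v)\}&\text{if $v$ is $m$-fixed},\\
\{\gamma(v)\}\cup\{i\in[1,p]\mid t_m(v)<2i-1\}&\text{otherwise}.
\end{cases}
\]
We have $A_m(v)=[1,p]$ if $t_m(v)\le0$, and $A_{m-1}(v)\subseteq A_m(v)$ for all $v$. The next two claims show that these restrictions protect the fixed vertices and cost every other vertex at most one open part.

\begin{claim}\label{cl:fixed}
Let $v$ be $m$-fixed, and let $\varphi$ be an assignment with $\varphi(u)\in A_m(u)$ for all $u\in P(v)$. Then $\gamma(v)$ is open at $v$ under $\varphi$.
\end{claim}

\begin{proof}
Let $i=\gamma(v)$. By \eqref{eq:lip}, every parent $u$ has $t_m(u)\ge2i-1$. Hence $\varphi(u)=i$ implies $\gamma(u)=i$, and so
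\[
|P(v)\cap\varphi^{-1}(i)|\le|P(v)\cap\gamma^{-1}(i)|<f_i(v).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:loose}
Suppose that $v$ is not $m$-fixed, and let $\varphi$ be an assignment that agrees with $\gamma$ on the $m$-fixed parents of $v$. Then at least two parts from $A_m(v)$ are open at $v$ under $\varphi$.
\end{claim}

\begin{proof}
Let $i\notin A_m(v)$. Then $i\ne\gamma(v)$ and $2i-1\le t_m(v)<2\gamma(v)$, so $i<\gamma(v)$. Since $\gamma$ is greedy, $v$ has at least $f_i(v)$ parents in $\gamma^{-1}(i)$. If $t_m(v)\ge2i+1$, these parents are $m$-fixed by \eqref{eq:lip}, and so part $i$ is closed at $v$ under $\varphi$.

Thus an open part $i\notin A_m(v)$ satisfies $t_m(v)\in\{2i-1,2i\}$. There is at most one such $i$, while at least three parts are open.
\end{proof}

Define an assignment $\Psi_m$ level by level. If $t_m(v)\le0$, put $\Psi_m(v)=\alpha(v)$. Otherwise, let $\Psi_m(v)$ be the least part of $A_m(v)$ that is open at $v$. Such a part exists by Claims~\ref{cl:fixed} and~\ref{cl:loose}. Each $\Psi_m$ is a sweep state of $\alpha$, and hence an $f$-partition. Moreover, $\Psi_m=\alpha$ for large $m$, and $\Psi_{-2p}=\gamma$. The \textbf{window} at time $m$ is
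\[
W_m=\{v\in V(D)\mid 0\le t_m(v)<2\gamma(v)\}.
\]

\begin{claim}\label{cl:window}
There is a walk from $\Psi_m$ to $\Psi_{m-1}$ in $\mathcal R_f(D)$ along which only vertices of $W_m$ move, each at most $2M$ times.
\end{claim}

\begin{proof}
A vertex $v\notin W_m$ either has $t_m(v)<0$ or is $m$-fixed. Both partitions give it the value $\alpha(v)$ in the first case and $\gamma(v)$ in the second. So they agree outside $W_m$, and we may assume $W_m\neq\emptyset$.

Let $S_m$ arise from $S[W_m,\Psi_m]$ by setting the capacity of part $i$ at $v$ to zero whenever $i\notin A_m(v)$. This system has at most $2p\lambda$ levels, and it is loose by Claim~\ref{cl:loose}. On $W_m$ we have $t_{m-1}\ge1$ and $A_{m-1}\subseteq A_m$. So $\Psi_{m-1}$ induces an ordered assignment of $S_m$.

Apply Lemma~\ref{lem:sweep}(a) in $S_m$ to the restrictions of $\Psi_m$ and $\Psi_{m-1}$, and reverse the second sequence. Together the two sequences lead from one restriction to the other with at most $2M$ moves per vertex. The second sequence consists of ordered assignments, so all terms are sweep states of $\Psi_m|_{W_m}$ in $S_m$.

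Let $\varphi$ be such a term, extended by $\Psi_m$ outside $W_m$, and let $j$ be a level of $S_m$ as in the definition of a sweep state. Every vertex either has its $\Psi_m$-value or lies in a part of positive capacity in $S_m$. Hence $\varphi(v)\in A_m(v)$ for all $v$. By Claim~\ref{cl:fixed}, $\varphi$ is ordered in $S$ at all $m$-fixed vertices. It is also ordered in $S$ wherever it is ordered in $S_m$. Finally, the vertices with $t_m(v)<0$ have level less than $j$. Consequently, $\varphi$ is a sweep state of $\Psi_m$ in $S$, and it is an $f$-partition by Proposition~\ref{prop:basic}(b).
\end{proof}

A vertex $v$ lies in $W_m$ for exactly $2\gamma(v)\le2p$ values of $m$. So the concatenation of the walks from Claim~\ref{cl:window} joins $\alpha$ to $\gamma$ with at most $4pM$ moves per vertex.
\end{proof}

\section{Applications of Theorem~\ref{thm:main}}

\subsection{Colorings and list-colorings}

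Let $L(v)\subseteq[1,k]$ for all $v\in V(D)$, and let $f(v)$ be the characteristic vector of $L(v)$. The $f$-partitions are then the $L$-colorings with acyclic color classes. As $f^{(2)}(v)\ge|L(v)|-2$, we obtain the following.

\begin{theorem}\label{thm:list}
Let $D$ be a digraph with an $h$-layering of span $\lambda$, and let $L(v)\subseteq[1,k]$ satisfy $|L(v)|\ge h(v)+2$ for all $v$. Then any $L$-coloring of $D$ can be transformed into any other, through $L$-colorings, by recoloring each vertex at most $8k(8k^3\lambda)^{k-2}$ times.
\end{theorem}

For bidirected graphs, with $h\equiv d+1$ and $L\equiv[1,k]$, this reads as follows.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph of order $n$ whose vertex set is partitioned into independent sets $V_1,V_2,\ldots$ such that every $v\in V_j$ has at most $d$ neighbors in $V_1\cup\dots\cup V_{j-1}$, all of them in sets $V_i$ with $i\ge j-\lambda$. If $k\ge d+3$, then $\mathcal R_k(G)$ has diameter at most $8k(8k^3\lambda)^{k-2}n$.
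\end{theorem}

For fixed $k\ge d+3$, this proves Conjecture~\ref{conj:lin} when $\lambda$ is bounded, and Conjecture~\ref{conj:cer} when $\lambda=O(n^{1/(k-2)})$. For example, the sum of the coordinates gives $\lambda=1$ for every finite subgraph of the lattice $\mathbb Z^d$. So $d+3$ colors yield linear diameter for these graphs, where the bound of \cite{BP} needs $2d+2$.

\subsection{Partitions into weakly $s$-degenerate subdigraphs}

Taking $f_i\equiv s$ for all $i$ gives the partitions that define the $s$-degenerate dichromatic number (see \cite{BSS}).

\begin{theorem}
Let $d\ge0$ and $s,p\ge1$ be integers with $(p-2)s\ge d+1$, and let $D$ have a $(d+1)$-layering of span $\lambda$. Then any partition of $D$ into $p$ weakly $s$-degenerate subdigraphs can be transformed into any other, through such partitions, with at most $8p(8p^3\lambda)^{p-2}$ moves per vertex.
\end{theorem}

Note that the bound involves neither $d$ nor $s$.

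\subsection{Weakening the hypothesis}

In Theorem~\ref{thm:main}, $f^{(2)}$ cannot be replaced by $f^{(1)}$. A bidirected path has a $2$-layering of span one, and $f\equiv(1,1,1)$ has $f^{(1)}\equiv2$. However, the $3$-recoloring graph of a path of order $n$ has diameter $\Omega(n^2)$ \cite{Bon}.

A polynomial bound does survive under the weaker hypothesis. For proper $(d+2)$-colorings of $d$-degenerate graphs it is the bound $O(n^{d+1})$ of \cite{BH}.

\begin{theorem}
Let $D$ be a weakly $h$-degenerate digraph of order $n$, and let $f:V(D)\to\mathbb N_0^p$ satisfy $f^{(1)}(v)\ge h(v)$ for all $v$. Then $\mathcal R_f(D)$ is connected and has diameter at most $2n(4p^2n)^{p-2}$.
\end{theorem}

\begin{proof}
Take an $h$-layering with at most $n$ levels. By Proposition~\ref{prop:basic}(a), the system $S(D,f)$ is loose. By Lemma~\ref{lem:sweep}(a) and Proposition~\ref{prop:basic}(b), every $f$-partition is within distance $n(4p^2n)^{p-2}$ of the greedy one.
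\end{proof}

\section{Appendix: Constructing a recoloring sequence}

Suppose we are given $D$, $f$, and an $h$-layering as in Theorem~\ref{thm:main}, together with an $f$-partition $\alpha$. Deleting empty levels does not increase the span, so we may assume that all levels lie in $[1,|D|]$. The proof gives the following procedure.
\begin{enumerate}
\item Compute the greedy assignment $\gamma$, and set $m=\lceil|D|/\lambda\rceil$.
\item Compute $\Psi_m$, $\Psi_{m-1}$, and the system $S_m$.
\item Run the recursion of Lemma~\ref{lem:sweep}(a) in $S_m$, once from $\Psi_m$ and once from $\Psi_{m-1}$. Output the moves of the first run, and then undo the moves of the second run in reverse order.
\item Decrease $m$ by one. If $m>-2p$, return to step~2.
\end{enumerate}
The output leads from $\alpha$ to $\gamma$. To reach a second $f$-partition $\beta$, append the reverse of the sequence for $\beta$.

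The recursion in step~3 has depth at most $p-2$. Each call makes $O(p^3\lambda)$ further calls, and every assignment it needs is found in one pass through the levels. So for fixed $p$ the running time is polynomial in $|D|$.

\begin{thebibliography}{99}

\bibitem{BSS} J.~Bang-Jensen, T.~Schweser, and M.~Stiebitz, \emph{Digraphs and variable degeneracy}, arXiv:2012.09713.

\bibitem{Bar} V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron, \emph{Recoloring planar graphs of girth at least five}, SIAM J. Discrete Math. 37 (2023).

\bibitem{BBH} V.~Bartier, N.~Bousquet, and M.~Heinrich, \emph{Recoloring graphs of treewidth 2}, Discrete Math. 344 (2021).

\bibitem{Bon} M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma, \emph{Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs}, J. Comb. Optim. 27 (2014).

\bibitem{BKT} O.~V.~Borodin, A.~V.~Kostochka, and B.~Toft, \emph{Variable degeneracy: extensions of Brooks' and Gallai's theorems}, Discrete Math. 214 (2000).

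\bibitem{BB} N.~Bousquet and V.~Bartier, \emph{Linear transformations between colorings in chordal graphs}, Proc. ESA 2019.

\bibitem{Dig} N.~Bousquet, F.~Havet, N.~Nisse, L.~Picasarri-Arrieta, and A.~Reinald, \emph{Digraph redicolouring}, European J. Combin. 116 (2024).

\bibitem{BH} N.~Bousquet and M.~Heinrich, \emph{A polynomial version of Cereceda's conjecture}, J. Combin. Theory Ser.~B 155 (2022).

\bibitem{BP} N.~Bousquet and G.~Perarnau, \emph{Fast recoloring of sparse graphs}, European J. Combin. 52 (2016).

\bibitem{Cer} L.~Cereceda, \emph{Mixing graph colourings}, PhD thesis, London School of Economics, 2007.

\bibitem{Feg} C.~Feghali, \emph{Reconfiguring colorings of graphs with bounded maximum average degree}, J. Combin. Theory Ser.~B 147 (2021).

\bibitem{NPS} N.~Nisse, L.~Picasarri-Arrieta, and I.~Sau, \emph{Redicolouring digraphs: directed treewidth and cycle-degeneracy}, Discrete Appl. Math. (2024).

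\bibitem{ZL} R.~Zheng and J.~Lu, \emph{The diameter of recoloring graphs under a maximum average degree bound}, arXiv:2609.32688.

\end{thebibliography}
\end{document}
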